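# A short proof of the classification of δ-homogeneous manifolds of positive Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestovskiĭ, Nikitenko and Nikonorov classified the compact, simply connected, indecomposable Riemannian manifolds of positive Euler characteristic that are δ-homogeneous but not normal homogeneous. We give a short proof that starts from the definitions. A metric is δ-homogeneous exactly when its dual norm extends to an invariant norm on the Lie algebra of Killing fields. On a Cartan subalgebra this extension satisfies a Pythagorean identity, which leaves only $Sp(n)/U(1)Sp(n-1)$. For that space we write the extension down using the trace norm.

## 1. Results and previous work

A connected Riemannian manifold $(M,g)$ with distance $d$ is **δ-homogeneous** [BP] if for all $x,y\in M$ there is an isometry $f$ with $f(x)=y$ and $d(z,f(z))\le d(x,y)$ for all $z\in M$. It is **normal homogeneous** if some Lie group $L$ with a bi-invariant Riemannian metric acts transitively by isometries so that an orbit map $L\to M$ is a Riemannian submersion. It is **indecomposable** if it is not a nontrivial Riemannian product.

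For $n\ge2$, consider the two chains $H\subset K\subset G$ given by
$$U(1)Sp(n-1)\subset Sp(1)Sp(n-1)\subset Sp(n),\qquad U(n)\subset SO(2n)\subset SO(2n+1).$$
In the first, $G/H=\mathbb CP^{2n-1}$. Fix an invariant inner product $\langle\cdot,\cdot\rangle$ on $\mathfrak g$, and put $\mathfrak p_1=\mathfrak k^\perp$ and $\mathfrak p_2=\mathfrak k\cap\mathfrak h^\perp$. For $x_1,x_2>0$, let $g_{x_1,x_2}$ be the invariant metric $x_1\langle\cdot,\cdot\rangle|_{\mathfrak p_1}+x_2\langle\cdot,\cdot\rangle|_{\mathfrak p_2}$ on $G/H$.

We prove the main results of [BNN].

**Theorem 1.** *A compact, simply connected, indecomposable Riemannian manifold of positive Euler characteristic is δ-homogeneous and not normal homogeneous if and only if it is isometric to $(\mathbb CP^{2n-1},g_{x_1,x_2})$ with $n\ge2$ and $x_1<x_2<2x_1$.*

**Theorem 2.**

(a) *For $n\ge2$, the manifold $(\mathbb CP^{2n-1},g_{x_1,x_2})$ is δ-homogeneous if and only if $x_1\le x_2\le2x_1$. It is normal homogeneous if and only if $x_2=x_1$ (with $L=Sp(n)$) or $x_2=2x_1$ (with $L=SU(2n)$).*

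(b) *For $n\ge3$, the manifold $(SO(2n+1)/U(n),g_{x_1,x_2})$ is δ-homogeneous if and only if $x_2=x_1$ or $x_2=2x_1$.*

Vol'per [V] proved that for $0<x_2\le2x_1$ the metric $g_{x_1,x_2}$ on $\mathbb CP^{2n-1}$ has positive sectional curvature, with pinching constant $(x_2/4x_1)^2$. So, as in [BNN], the metrics of Theorem 1 are the metrics in this range whose pinching constant lies in $(1/16,1/4)$. This restatement is not used in the proofs.

### Previous proofs

The known proof has four parts.

1. **Reduction to the two families.** This was done in [BN1], using first- and second-order conditions on Killing fields, structure constants and a case analysis. It also follows from the classification of geodesic orbit spaces of positive Euler characteristic [AN], recently extended to arbitrary isotropy in simple groups [CCYZ]. Those classifications cannot separate the two families, because every $g_{x_1,x_2}$ is a geodesic orbit metric.

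2. **Exclusion of $SO(2n+1)/U(n)$ for $n\ge3$.** In [BNN] one solves for geodesic vectors in $\mathfrak{so}(7)$, constructs two of them with the same characteristic polynomial of degree seven, and passes to larger $n$ through totally geodesic submanifolds. I know of no other proof.

3. **Existence on $\mathbb CP^{2n-1}$.** The proofs in [BN1, BNN] use normal forms and characteristic polynomials. Later proofs are in [B, BN2]. The simplest I know is that of [BN2]. It uses Killing fields of constant length on spheres and the fact, proved with support functions, that the duals of $G$-δ-homogeneous metrics form a convex cone.

4. **Passage to the full isometry group.** For this, [BNN] cites Onishchik's results on transitive groups [O].

### What is new

The main new argument is Proposition 4. It replaces parts 1 and 2 together by one identity and one application of convexity. The space $SO(2n+1)/U(n)$ never arises as a candidate.

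Proposition 5 obtains existence and both sharp bounds from the eigenvalues of one real $2\times2$ matrix. Its formula is an explicit instance of the interpolation idea of [BN2]. Two short averaging arguments replace part 4.

Lemma 3(a) is the dual form of the convex-body criterion of [BN1]; see also [BN2]. The use of the Weyl group to reduce to two parameters goes back to [BN1]. We reprove both. The proofs assume only textbook Riemannian geometry and Lie theory, including the list of irreducible root systems.

## 2. The norm criterion

Let a compact connected Lie group $G$ act transitively by isometries on $(M,g)$, and let $H$ be the stabilizer of a point $o$. Fix an invariant inner product $\langle\cdot,\cdot\rangle$ on $\mathfrak g$, with norm $|\cdot|$, and put $\mathfrak p=\mathfrak h^\perp$. On $\mathfrak p\cong T_oM$ write $g=\langle A\cdot,\cdot\rangle$.

Each $\xi\in\mathfrak p$ defines a covector $X(o)\mapsto\langle\xi,X\rangle$ at $o$, where $X\in\mathfrak g$ is viewed as a Killing field. The squared length of this covector is the **cometric**
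$$q(\xi)=\langle A^{-1}\xi,\xi\rangle .$$
We say that $q$ **extends** if there is an $\operatorname{Ad}(G)$-invariant norm $N$ on $\mathfrak g$ with $N^2=q$ on $\mathfrak p$.

**Lemma 3.** *Suppose that $\mathfrak g$ is the algebra of all Killing fields of $M$.*

(a) *$M$ is δ-homogeneous if and only if $q$ extends.*

(b) *If $\mathfrak g$ is simple, then $M$ is normal homogeneous if and only if $q$ is a multiple of $|\cdot|^2$.*

*Proof.* (a) Put $\|X\|=\max_{z\in M}|X(z)|_g$, an invariant norm on $\mathfrak g$. We first show that δ-homogeneity is equivalent to the following condition.

> $(\ast)$ For every $v\in T_oM$ there is $X\in\mathfrak g$ with $X(o)=v$ and $\|X\|=|v|_g$.

Suppose $M$ is δ-homogeneous. Choose isometries $f_k$ that send $o$ to $\exp_o(v/k)$ and move no point farther than $|v|_g/k$. They converge to the identity, so for large $k$ we have $f_k=\exp X_k$ with $X_k\to0$ in $\mathfrak g$. By Taylor's formula, uniformly in $z$,
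$$\exp_z^{-1}f_k(z)=X_k(z)+O(\|X_k\|^2).$$
Hence $\limsup\|kX_k\|\le|v|_g$ and $kX_k(o)\to v$. Any limit point of $kX_k$ satisfies $(\ast)$.

Conversely, assume $(\ast)$. Write a given point as $y=\exp_ov$ with $|v|_g=d(o,y)$, and take $X$ as in $(\ast)$. Along the flow line through $o$ the length of $X$ is constant, hence maximal, so $\nabla_XX=-\frac12\operatorname{grad}|X|_g^2=0$ there. Thus $\exp X$ sends $o$ to $y$, and it moves no point farther than $\|X\|=d(o,y)$. By homogeneity, $M$ is δ-homogeneous.

Next, $(\ast)$ holds if and only if $X\mapsto X(o)$ maps the closed unit ball $\mathcal B$ of some invariant norm onto the closed unit ball of $T_oM$. In one direction, take the norm $\|\cdot\|$. In the other, invariance shows that every field in $\mathcal B$ has length at most $1$ everywhere.

Finally, consider the dual norm $N(\xi)=\max_{X\in\mathcal B}\langle\xi,X\rangle$. Its restriction to $\mathfrak p$ is the support function of the image of $\mathcal B$ in $T_oM$. So this image is the unit ball exactly when $N^2=q$ on $\mathfrak p$. Every invariant norm is the dual of an invariant norm, and (a) follows.

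(b) If $q$ is a multiple of $|\cdot|^2$, take $L=G$. Conversely, suppose $M$ is normal homogeneous for some group $L$. Let $Y_i\in\mathfrak g$ be the Killing fields induced by an orthonormal basis of the Lie algebra of $L$. Then $|\eta|_g^2=\sum_i\eta(Y_i)^2$ for every covector $\eta$ at every point. Applied to the $G$-translates of $\xi\in\mathfrak p$, this gives
$$q(\xi)=\sum_i\langle\operatorname{Ad}_\gamma\xi,Y_i\rangle^2\qquad(\gamma\in G).$$
Averaging over $\gamma$ shows that $q$ is the restriction of an invariant quadratic form on $\mathfrak g$. Since $\mathfrak g$ is simple, that form is a multiple of $|\cdot|^2$. ∎

## 3. The root argument

Let $T\subset G$ be a maximal torus, and regard the root system $R$ as a subset of $\mathfrak t$. We recall some standard facts.

- The algebra $\mathfrak g$ is the sum of $\mathfrak t$ and the real root planes $V_\alpha=V_{-\alpha}$. These planes are pairwise inequivalent irreducible $T$-modules, so they are mutually orthogonal for every $T$-invariant quadratic form.
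- The subalgebra $\mathfrak s_\alpha=\mathbb R\alpha\oplus V_\alpha$ is isomorphic to $\mathfrak{su}(2)$. Its group acts transitively on each sphere about $0$ in $\mathfrak s_\alpha$.
- If $\mathfrak g$ is simple, the Weyl group $W$ acts irreducibly on $\mathfrak t$ and transitively on the roots of each length.
- If $T\subset H$, then $R=S\sqcup P$, where $V_\alpha\subset\mathfrak h$ for $\alpha\in S$ and $V_\alpha\subset\mathfrak p$ for $\alpha\in P$. The set $S=-S$ is *closed*: a root that is a sum of two elements of $S$ lies in $S$.

**Proposition 4.** *Let $\mathfrak g$ be simple and $T\subset H$. Suppose that $q$ extends and is not a multiple of $|\cdot|^2$. Then*
$$(\mathfrak g,\mathfrak h)\cong(\mathfrak{sp}(n),\ \mathfrak u(1)\oplus\mathfrak{sp}(n-1))$$
*for some $n\ge2$, and $q$ is the cometric of some $g_{x_1,x_2}$.*

*Proof.* Let $N$ be an extension. By invariance, $N^2=c_\alpha|\cdot|^2$ on $\mathfrak s_\alpha$, where $c_\alpha>0$ depends only on the length of $\alpha$. Writing $\xi_\alpha$ for the component of $\xi$ in $V_\alpha$, we get
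$$q(\xi)=\sum_{\alpha\in P/\pm}c_\alpha|\xi_\alpha|^2. \tag{1}$$
Since $q$ is not a multiple of $|\cdot|^2$, the set $P$ contains both long and short roots, and the constants $a=c_{\rm long}$ and $b=c_{\rm short}$ are different. In particular, $R$ is $G_2$, $B_n$ ($n\ge3$), $F_4$, or $C_n$ ($n\ge2$).

Suppose $\alpha,\beta\in P$ are orthogonal and at least one of them is long. Then $\alpha\pm\beta$ are too long to be roots, so $\mathfrak s_\alpha$ and $\mathfrak s_\beta$ commute. A single element of $G$ therefore rotates $\alpha$ into $V_\alpha$ and $\beta$ into $V_\beta$. By (1),
$$N(s\alpha+t\beta)^2=c_\alpha|s\alpha|^2+c_\beta|t\beta|^2\qquad(s,t\in\mathbb R). \tag{2}$$

**Type $G_2$.** Every long root is a sum of two long roots. As $S$ is closed, $P$ contains two non-proportional long roots. The short roots orthogonal to these cannot all lie in $S$, since closedness would then put every short root in $S$. So (2) applies to some pair, and $N^2$ is a quadratic form on the plane $\mathfrak t$. Being $W$-invariant, it is a multiple of $|\cdot|^2$. This contradicts $a\ne b$.

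For the other types, scale $\langle\cdot,\cdot\rangle$ and use the standard orthonormal coordinates $e_i$. The group $W$ contains all signed permutations. The lines $\mathbb Re_k$ carry roots of one length, and the lines $\mathbb R(e_i\pm e_j)$ carry roots of the other. Identity (2) gives two rules.

**Rule 1.** *Two orthogonal long roots whose half-sum is a root are not both in $P$.*

Otherwise (2) gives $N^2=a|\cdot|^2$ on their span. The span contains a short root, so $a=b$, a contradiction.

**Rule 2.** *For distinct $i,j,k$, a root on $\mathbb R(e_i\pm e_j)$ and a root on $\mathbb Re_k$ are not both in $P$.*

Otherwise (2) and $W$-invariance give, in the first three coordinates,
$$N(s,s,t)^2=2cs^2+c't^2,\qquad\{c,c'\}=\{a,b\}.$$
The vector $(1,1,1)$ is the average of the three cyclic permutations of $(1+\varepsilon,1+\varepsilon,1-2\varepsilon)$, and these have equal norms. By convexity,
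$$2c+c'\le2c(1+\varepsilon)^2+c'(1-2\varepsilon)^2=2c+c'+4(c-c')\varepsilon+O(\varepsilon^2).$$
This holds for both signs of $\varepsilon$, so $c=c'$, a contradiction.

**Types $B_n$ ($n\ge3$) and $F_4$.** Using $W$, we may assume that the long root $e_1+e_2$ lies in $P$. By closedness, so does $e_1$ or $e_2$, say $e_1$. Rule 1 gives $e_1-e_2\in S$. Rule 2 gives $e_2-e_3\in S$ and $e_3\in S$. Applying closedness twice,
$$e_1=(e_1-e_2)+\big((e_2-e_3)+e_3\big)\in S,$$
a contradiction.

**Type $C_n$ ($n\ge2$).** We may assume $2e_1\in P$. By Rules 1 and 2, $S$ contains all the roots $\pm2e_j$ and $\pm e_i\pm e_j$ with $i,j\ge2$. If $S$ contained one of $e_1\pm e_j$, it would contain the other, since they differ by $2e_j$. It would then contain their sum $2e_1$, which it does not.

Hence $\mathfrak h=\mathfrak u(1)\oplus\mathfrak{sp}(n-1)$. Here $\mathfrak p_2=V_{2e_1}$, so (1) is the cometric of $g_{1/b,\,1/a}$. ∎

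## 4. The extension for $Sp(n)$

**Proposition 5.** *The cometric of $g_{x_1,x_2}$ on $Sp(n)/U(1)Sp(n-1)$ extends if and only if $x_1\le x_2\le2x_1$.*

*Proof.* Put $a=1/x_2$ and $b=1/x_1$, so that the condition reads $a\le b\le2a$. View $\mathfrak{sp}(n)$ as the skew-Hermitian quaternionic matrices, with $|X|^2=\operatorname{tr}X^*X$. We also use the invariant norm $\|X\|_1=\operatorname{tr}\sqrt{X^*X}$, which is half the usual trace norm of $X$ acting on $\mathbb C^{2n}$.

The elements of $\mathfrak p$ are
$$\xi=\begin{pmatrix}u&-v^*\\ v&0\end{pmatrix},\qquad u\in\mathbb R\mathbf j+\mathbb R\mathbf k,\quad v\in\mathbb H^{n-1},$$
and $q(\xi)=a|u|^2+2b|v|^2$. Conjugating first by $Sp(1)$ and then by $Sp(n-1)$, we can replace $u$ by $\mathbf i|u|$ and $v$ by $(\mathbf i|v|,0,\dots,0)^T$. This turns $\xi$ into
$$\mathbf i\begin{pmatrix}|u|&|v|\\ |v|&0\end{pmatrix}\oplus0 .$$
Let $s$ and $-t$ be the eigenvalues of the real symmetric matrix displayed, where $s\ge t\ge0$. Then $s-t=|u|$ and $st=|v|^2$, and every pair $s\ge t\ge0$ occurs. Thus $\xi$ is $Sp(n)$-conjugate to $D(s,-t)$, where
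$$D(s,t)=\mathbf i\operatorname{diag}(s,t,0,\dots,0).$$
In particular, $|\xi|^2=s^2+t^2$ and $\|\xi\|_1=s+t$. Therefore
$$q(\xi)=a(s-t)^2+2bst=(2a-b)\,|\xi|^2+(b-a)\,\|\xi\|_1^2. \tag{3}$$

If $a\le b\le2a$, the last two coefficients are nonnegative and not both zero. Then
$$N(X)=\sqrt{(2a-b)\,|X|^2+(b-a)\,\|X\|_1^2}$$
is an invariant norm on $\mathfrak{sp}(n)$, and $q$ extends.

Conversely, let $N$ be any extension, and put $\nu(s,t)=N(D(s,t))$. This norm on $\mathbb R^2$ is invariant under signed permutations. By (3), $\nu(1,t)^2=a(1-t)^2+2bt$ for $0\le t\le1$. The triangle inequality gives
$$\nu(1,0)\le\tfrac12\big(\nu(1,t)+\nu(1,-t)\big)=\nu(1,t),\qquad \nu(1,1)\le2\nu(1,0).$$
The first inequality says $0\le2(b-a)t+at^2$, and letting $t\downarrow0$ gives $a\le b$. The second says $2b\le4a$. ∎

## 5. Proofs of the theorems

To apply Lemma 3 to the two families, we need their Killing algebras. Both are classical Hermitian symmetric spaces:
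$$\mathbb CP^{2n-1}=SU(2n)/S(U(1)U(2n-1)),\qquad SO(2n+1)/U(n)=SO(2n+2)/U(n+1).$$
The metrics invariant under these larger groups are the symmetric ones, namely $g_{x_1,x_2}$ with $x_2=2x_1$ (see, for example, [AN, §5.2]). Their Killing algebras are $\hat{\mathfrak g}=\mathfrak{su}(2n)$ and $\hat{\mathfrak g}=\mathfrak{so}(2n+2)$, respectively.

In both cases $\hat{\mathfrak g}/\mathfrak g$ is an irreducible $\mathfrak g$-module: it is the space of traceless Hermitian quaternionic matrices in the first case and $\mathbb R^{2n+1}$ in the second. So $\mathfrak g$ is a maximal subalgebra of $\hat{\mathfrak g}$.

**Lemma 6.** *In both families, if $x_2\ne2x_1$, then $\mathfrak g$ is the algebra of all Killing fields of $g=g_{x_1,x_2}$.*

*Proof.* Let $I$ be the identity component of the isometry group of $g$. Let $g_0$ be a symmetric metric as above, with Kähler form $\omega=g_0(J\cdot,\cdot)$.

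Since $I$ is compact and connected, the $I$-average of $\omega$ equals $\omega+d\theta$ for some 1-form $\theta$. The form $d\theta$ is $G$-invariant, so after averaging we may take $\theta$ to be $G$-invariant. But $T$ fixes no nonzero covector at $o$, so $\theta=0$. Hence $I$ preserves $\omega$, and with it the tensor $\Phi$ defined by $\omega=g(\Phi\cdot,\cdot)$.

The root planes in $T_oM$ are $J$-invariant and mutually orthogonal for both metrics. On each of them $g=cg_0$ for some $c>0$, and so $\Phi=J/c$ there. It follows that $g_0=g(\sqrt{-\Phi^2}\,\cdot,\cdot)$, so $I$ preserves $g_0$.

Thus the Lie algebra of $I$ lies between $\mathfrak g$ and $\hat{\mathfrak g}$. It is not $\hat{\mathfrak g}$, because $x_2\ne2x_1$. By maximality it is $\mathfrak g$. ∎

**Proof of Theorem 2.** If $x_2=2x_1$, the metric is symmetric and is induced by an invariant inner product on $\hat{\mathfrak g}$. So it is normal homogeneous, and it is δ-homogeneous by Lemma 3(a) applied to $\hat{\mathfrak g}$.

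Let $x_2\ne2x_1$. By Lemmas 6 and 3, the metric is normal homogeneous exactly when $x_2=x_1$, and δ-homogeneous exactly when its cometric extends. Part (a) now follows from Proposition 5. Part (b) follows from Proposition 4, since $\mathfrak{so}(2n+1)$ is not of type $C$ for $n\ge3$. ∎

**Proof of Theorem 1.** The manifold $\mathbb CP^{2n-1}$ is compact and simply connected, with Euler characteristic $2n$. It is not a nontrivial product: otherwise a generator of $H^2(\mathbb CP^{2n-1};\mathbb R)$ would be pulled back from one factor, and its $(2n-1)$-st power would vanish. By Theorem 2(a), the metrics with $x_1<x_2<2x_1$ are δ-homogeneous and not normal homogeneous.

Conversely, let $M$ satisfy the hypotheses, and suppose it is δ-homogeneous and not normal homogeneous. The identity component $G$ of its isometry group is compact and transitive. We recall the classical argument, due to Hopf–Samelson and Kostant (see [O]), that $G$ is simple and has isotropy of maximal rank.

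Take a Killing field that generates a dense subgroup of a maximal torus $T$. Since $\chi(M)\ne0$, it vanishes at some point $o$, so $T$ lies in the stabilizer $H$ of $o$. The centre of $G$ lies in $T$, so it fixes $o$ and hence every point. The centre is therefore trivial, and $G$ is a direct product of simple groups $G_i$.

The group $H$ is connected because $M$ is simply connected, and $\mathfrak h$ is the sum of $\mathfrak t$ and some root planes. So $H=\prod H_i$ with $H_i\subset G_i$, and $H_i\ne G_i$ because the action is effective. Distinct root planes in $\mathfrak p$ are $g$-orthogonal, so $M$ is the Riemannian product of the spaces $G_i/H_i$. As $M$ is indecomposable, $G$ is simple.

By Lemma 3, the cometric extends and is not a multiple of $|\cdot|^2$. By Proposition 4 and simple connectivity, $M$ is isometric to $(Sp(n)/U(1)Sp(n-1),g_{x_1,x_2})$ for some $n\ge2$. Theorem 2(a) gives $x_1<x_2<2x_1$. ∎
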